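# A short proof of Kunos's definability theorem for finite digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunos proved that the embeddability ordering of finite digraphs, with one constant, defines exactly the isomorphism-invariant relations definable in an enriched category of finite digraphs. We give a self-contained proof in four short lemmas. The main observation is that the ways of adding loops to a rigid loopless digraph form a definable copy of the power set of its vertex set. A formula about the ordering can therefore speak directly about vertices, sets of vertices and induced subgraphs.

## 1. The theorem

A *digraph* is a nonempty finite set with a binary relation $\to$. Loops are allowed. Write $G\le H$ if there is an injective homomorphism from $G$ to $H$. This partially orders the set $\mathcal D$ of isomorphism types of digraphs. Let $A$ be the three-vertex digraph $\bullet\to\bullet\leftarrow\bullet$, and put $\mathcal D'=(\mathcal D;\le,A)$.

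The *objects* of the category $\mathcal{CD}$ are the digraphs on the sets $[n]=\{1,\dots,n\}$, $n\ge1$. Its morphisms are the triples $(G,\alpha,H)$ with $\alpha\colon G\to H$ a homomorphism. Its first-order language has domain, codomain, identities and composition; $fg$ means $f$ followed by $g$. The structure $\mathcal{CD}'$ has four additional constants:

- the edgeless object $\mathbf E_1$ on $[1]$;
- the object $\mathbf I_2$ on $[2]$ whose only edge is $1\to2$;
- the morphisms $\mathbf f_1,\mathbf f_2\colon\mathbf E_1\to\mathbf I_2$, where $\mathbf f_i$ sends $1$ to $i$.

Definability always means first-order definability without parameters.

**Theorem** (Kunos [3, Theorem 5]). *A relation $R\subseteq\mathcal D^k$ is definable in $\mathcal D'$ if and only if the set of $k$-tuples of objects whose tuple of isomorphism types lies in $R$ is definable in $\mathcal{CD}'$.*

### Previous work

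The categorical formulation, and the plan of coding a labelled structure by attaching markers to its elements, come from Ježek and McKenzie's work on posets [1]. Wires [7] proved the analogous theorem for the induced subgraph order of simple graphs. Thinniyam [6] showed that the subgraph order of simple graphs defines every arithmetical relation. His proof uses cycles as markers and goes through definitions of arithmetic and of disjoint union.

For digraphs, Kunos first showed that each set $\{G,G^T\}$ is definable in $(\mathcal D;\le)$, where $G^T$ is $G$ with its edges reversed [2]. He then proved the Theorem in [3] (see also his thesis [4, §1.2.3]) and applied it to the substructure ordering in [5]. I know of no other proof.

In the June 2018 arXiv version of [3], the proof takes twenty-one lemmas. It marks the vertices of an $n$-vertex digraph with cycles of lengths $n+1,\dots,2n$. It defines addition and then, one at a time, a series of families of decorated cycles. Its hardest step defines the disjoint union of a digraph with its markers, by analysing how embeddings move components. It also needs certain individual digraphs to be definable, which is either imported from [2] or left to an omitted finite verification.

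### What is new

The statement is Kunos's, and the contribution here is a simpler proof. It differs in three ways.

1. **Loops serve as set variables** (Lemma 2). In [3], added loops help to recognise particular auxiliary digraphs. Here they give quantification over all vertex sets of any rigid loopless digraph. The codes can then be defined just by describing them, so the families of decorated cycles are not needed. Neither is addition.
2. **One code serves for both objects and morphisms** (Lemma 3). It attaches a single clique in the familiar half-graph pattern.
3. **Decoding is done by cancellation** (Lemma 4). A digraph is determined by two things: the result of deleting its loops, and the union of its components that contain a loop. This replaces the hardest step of [3].

The proof uses no result from the literature, and it yields the main results of [2] as a corollary.

### Notation

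$E_n$ is the edgeless digraph on $n$ vertices. $K_n$ is the loopless digraph on $n$ vertices with $u\to v$ for all $u\ne v$. For a digraph $D$, we write $|D|$ for its number of vertices, $D^\circ$ for $D$ with its loops deleted, and $D[U]$ for the subgraph induced on $U$. Disjoint union is written $+$.

Two distinct vertices are *adjacent*, or *neighbours*, if an edge joins them in at least one direction. *Components* are weakly connected components. A digraph is *rigid* if its only automorphism is the identity.

In formulas of $\mathcal D'$, digraphs stand for their isomorphism types. In Sections 2–4, "definable" refers to $\mathcal D'$, and a function is definable if its graph is.

## 2. Loops as set variables

We begin with some routine definitions, most of which also appear in [3].

**Lemma 1.** *The following are definable, without using $A$:*

(a) *the set $\{E_n:n\ge1\}$ and the function $D\mapsto E_{|D|}$;*

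(b) *the set of loopless digraphs, and the functions $D\mapsto D^\circ$ and $E_n\mapsto K_n$;*

(c) *the function $\rho(D)=D^\circ[U]$, where $U$ is the set of looped vertices of $D$, defined when $U\neq\emptyset$.*

*Proof.* (a) Suppose that $Y$ has an edge and that the elements $\le Y$ form a chain. If $Y$ has a loop, then $|Y|=1$, because a single looped vertex is incomparable with $E_2$. If $Y$ is loopless, then $|Y|=2$, because $\bullet\to\bullet$ is incomparable with $E_3$. In both cases the chain has at most four elements. On the other hand, the elements $\le E_n$ form an $n$-element chain.

Hence $D$ is edgeless if and only if $D\le Y$ for some $Y$ whose lower set is a chain with at least five elements. The greatest edgeless digraph below any $D$ is $E_{|D|}$.

(b) $E_1$ is the least element of $\mathcal D$. A digraph is loopless if and only if it is not above the other one-vertex digraph. Now $D^\circ$ is the greatest loopless digraph below $D$, and $K_n$ is the greatest loopless digraph with $n$ vertices.

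(c) A digraph $Y$ has a loop at every vertex if and only if it is the greatest $W$ with $W^\circ=Y^\circ$. The greatest such $Y$ below $D$ is $D[U]$, and $\rho(D)=D[U]^\circ$. ∎

From now on we identify the positive integer $n$ with $E_n$. Formulas may thus use numbers, their order and successor, and $|D|$.

For a loopless digraph $X$ and $U\subseteq V(X)$, let $X_U$ be $X$ with a loop added at each vertex of $U$. The types of these digraphs form the set
$$\mathcal B(X)=\{Y\in\mathcal D: Y^\circ=X\},$$
which is definable uniformly in $X$.

**Lemma 2.** *If $X$ is rigid and loopless, then $U\mapsto X_U$ is an order isomorphism from the power set of $V(X)$ onto $\mathcal B(X)$. The set of rigid loopless digraphs is definable.*

*Proof.* An injective homomorphism from a finite digraph to itself is an automorphism. So, for every loopless $X$,
$$X_U\le X_W\iff \sigma(U)\subseteq W\text{ for some automorphism }\sigma\text{ of }X.$$
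This proves the first assertion.

For every loopless $X$, the atoms of $\mathcal B(X)$, meaning the covers of its least element, are the types $X_{\{u\}}$. If an automorphism sends $u$ to $v\ne u$, then the distinct elements $X_{\{u\}}$ and $X_{\{u,v\}}$ lie above the same single atom. Therefore $X$ is rigid if and only if distinct elements of $\mathcal B(X)$ lie above distinct sets of atoms. This is a first-order condition. ∎

**Working inside $X$.** By Lemma 2, a formula about a rigid loopless $X$ may quantify over sets of vertices (elements of $\mathcal B(X)$) and over vertices (atoms of $\mathcal B(X)$). Membership and inclusion are expressed by $\le$. For nonempty $U$, the formula may also refer to the type
$$X[U]=\rho(X_U)\in\mathcal D.$$
In particular, it may use the number $|U|=|X[U]|$. It may also use adjacency, since distinct $u,v$ are adjacent exactly when $X[u,v]\ne E_2$. All of this is uniform in $X$.

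The constant $A$ detects the direction of edges:

> **Arrow test.** Let $u,v,w$ be distinct vertices such that $w\to v$ and $w$ is not adjacent to $u$. Then $u\to v$ if and only if $A\le X[u,v,w]$.

Indeed, the middle vertex of $A$ is adjacent to both others, so an embedding must send it to $v$.

## 3. Coding the objects

Let $G$ be an object on $[n]$. Its *code* $\widehat G$ is obtained by adding to $G$ a copy of $K_{n+1}$ on a new set $Z=\{z_1,\dots,z_{n+1}\}$, together with the edges
$$z_k\to i\qquad(1\le k\le i\le n).$$
Every set of $n+1$ vertices meets $Z$, and no edge goes from $[n]$ to $Z$. Hence

$$\text{every copy of }K_{n+1}\text{ in }\widehat G\text{ has vertex set }Z.\tag{$*$}$$

It follows that $(\widehat G)^\circ$ is rigid. By $(*)$, an automorphism preserves $Z$ and $[n]$. It fixes $i$, the only vertex of $[n]$ with exactly $i$ neighbours in $Z$. It fixes $z_k$, the only vertex of $Z$ with exactly $n+1-k$ neighbours in $[n]$.

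**Lemma 3.** *The set of types of codes is definable. There are formulas which, given the type of any code $\widehat G$, define the number $n=|G|$ and the relation $\{(i,j): i\to j\text{ in }G\}$ on numbers. In particular, distinct objects have non-isomorphic codes.*

*Proof.* We claim that $C$ is isomorphic to a code if and only if $X=C^\circ$ is rigid and its vertices can be partitioned into nonempty sets $S$ and $Z$ with the following properties. Here $N(v)$ denotes the set of neighbours of $v$ in $Z$.

1. $X[Z]=K_{|S|+1}$, and all loops of $C$ lie in $S$.
2. The sets $N(v)$, $v\in S$, are nonempty proper subsets of $Z$. They are pairwise distinct and form a chain under inclusion.
3. No edge goes from $S$ to $Z$.

A code has these properties with $S=[n]$. Conversely, suppose they hold, and let $n=|S|$. The $n$ sets $N(v)$ must have sizes $1,\dots,n$. We can therefore number $S$ and $Z$ so that $N(i)=\{z_1,\dots,z_i\}$. By properties 1 and 3, $C$ is then the code of $C[S]$ with this numbering. This proves the claim.

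Properties 1 and 2 can be expressed by working inside $X$; the condition on loops is $C\le X_S$. Given these two properties, the arrow test shows that property 3 is equivalent to
$$A\not\le X[v,z,w]\quad\text{for all }v\in S,\ z\in N(v),\ w\in Z\setminus N(v).$$
Here we use that $w\to z$ and that $Z\setminus N(v)$ is nonempty. So the set of codes is definable.

Now let $C=\widehat G$. Since $|C|=2n+1$, property 1 and $(*)$ show that the partition is unique. Thus $S$, $Z$ and $n=|S|$ are definable from $C$. The vertex numbered $i$ is definable as the unique $v\in S$ with $|N(v)|=i$. It remains to read off the edges.

- We have $i\to i$ in $G$ if and only if $X_{\{i\}}\le C$.
- For $i<j$, the arrow test shows that $i\to j$ if and only if $A\le X[i,j,w]$ for some $w\in N(j)\setminus N(i)$.
- For $i<j$, we have $j\to i$ if and only if either $X[i,j]=K_2$, or $i,j$ are adjacent and $i\not\to j$. ∎

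## 4. Decoding

**Lemma 4.** *The function sending the type of $\widehat G$ to the type of $G$ is definable.*

*Proof.* Let $n$, $X$, $S$ and $Z$ be as in the preceding proof. The type $G^\circ=X[S]$ is already definable from $\widehat G$. We must restore the loops.

*Step 1: $G+K_{n+1}$ is definable from $\widehat G$.* The digraph $P=X[Z\cup\{1\}]$ is definable from $\widehat G$. It consists of $K_{n+1}$ and one edge leading to an extra vertex. We claim that $G+K_{n+1}$ is the greatest $Y$ satisfying
$$K_{n+1}\le Y\le\widehat G\quad\text{and}\quad P\not\le Y.$$
It satisfies these conditions because $P$ is connected and has $n+2$ vertices. Conversely, regard any such $Y$ as a subgraph of $\widehat G$. By $(*)$, it contains the whole clique on $Z$. Since $P\not\le Y$, it contains no edge from $Z$ to $S$. Hence $Y\le G+K_{n+1}$.

*Step 2: call a digraph* anchored *if each of its components contains a loop. The set of anchored digraphs is definable.* A one-vertex digraph is anchored exactly when it has a loop. If $|D|=m+1\ge2$, then
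$$D\text{ is not anchored}\iff D\le H+K_{m+1}\text{ for some object }H\text{ on }[m].$$
Indeed, a loopless component of $D$ embeds in $K_{m+1}$, and the rest of $D$ embeds in $H=([m],[m]^2)$. If instead $D$ is anchored, an embedding would have to send every component into $H$, which has too few vertices. By Lemma 3 and Step 1, the right-hand side can be expressed by quantifying over codes $\widehat H$.

*Step 3: the type of $G$ is the unique $D\in\mathcal D$ such that*

(i) $D^\circ=G^\circ$, *and*

(ii) *the same anchored digraphs embed in $D$ as in $G+K_{n+1}$.*

Write any digraph $D$ as $D^++D^-$, where $D^+$ is the union of the components containing a loop and $D^-$ is the rest. Either part may be empty. An anchored digraph embeds in $D$ if and only if it embeds in $D^+$, and $D^+$ is itself anchored when it is nonempty. Since $(G+K_{n+1})^+=G^+$, condition (ii) says exactly that $D^+\cong G^+$.

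Thus $G$ satisfies both conditions. If $D$ satisfies them too, then $D^+\cong G^+$ and
$$(D^+)^\circ+D^-\;\cong\;(G^+)^\circ+G^-.$$
Counting the components of each isomorphism type gives $D^-\cong G^-$, so $D\cong G$.

By Steps 1 and 2, conditions (i) and (ii) are first-order conditions on $D$ and $\widehat G$. ∎

## 5. Proof of the Theorem

**From $\mathcal{CD}'$ to $\mathcal D'$.** Represent each object $G$ by the type of $\widehat G$. Given a morphism $(G,\alpha,H)$ with $G$ on $[n]$ and $H$ on $[m]$, let $\Gamma$ be the object on $[\max(n,m)]$ whose edges are $i\to\alpha(i)$ for $i\in[n]$. Represent the morphism by the triple $(\widehat G,\widehat\Gamma,\widehat H)$.

By Lemma 3, these representations are injective, and formulas can read the size and the edge relation of each coded object. Hence all of the following are definable.

- *Morphisms.* A triple of codes represents a morphism exactly when $|\Gamma|=\max(n,m)$, the edge relation of $\Gamma$ is the graph of a function $\alpha\colon[n]\to[m]$, and $i\to j$ in $G$ implies $\alpha(i)\to\alpha(j)$ in $H$.
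- *Domain and codomain.* These are the first and third coordinates.
- *Identities and composition.* Require the appropriate domains and codomains to agree, and require $\forall i\in[n]\ \alpha(i)=i$ or $\forall i\in[n]\ \gamma(i)=\beta(\alpha(i))$, respectively.
- *The four constants.* Each is specified by listing sizes and edges, which involves only the numbers $1$ and $2$.

We have thus defined a copy of $\mathcal{CD}'$ inside $\mathcal D'$. By induction on formulas, every formula $\varphi$ of $\mathcal{CD}'$ has a translation $\varphi^*$ into this copy. When the free variables of $\varphi$ range over objects,
$$\mathcal{CD}'\models\varphi(G_1,\dots,G_k)\iff\mathcal D'\models\varphi^*(\widehat G_1,\dots,\widehat G_k).$$
Let $\delta(C,D)$ say that $C$ is the code of an object of type $D$. This is a formula of $\mathcal D'$ by Lemma 4. Every type is the type of some object. So if $\varphi$ defines the relation on objects corresponding to $R$, then $R$ is defined by
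$$\exists C_1\dots\exists C_k\Big(\varphi^*(C_1,\dots,C_k)\wedge\bigwedge_{i=1}^k\delta(C_i,D_i)\Big).$$

**From $\mathcal D'$ to $\mathcal{CD}'$.** This is the easy direction, and we argue essentially as in [3]. The vertices of an object $G$ correspond to the morphisms $p\colon\mathbf E_1\to G$. There is an edge from $p$ to $q$ exactly when some $h\colon\mathbf I_2\to G$ satisfies $\mathbf f_1h=p$ and $\mathbf f_2h=q$. Hence "$G\cong A$" is expressible in $\mathcal{CD}'$, by listing three vertices and their edges.

A morphism $f$ with domain $G$ is injective exactly when $pf=qf$ implies $p=q$ for all such $p,q$. Hence embeddability is expressible, and so is isomorphism, which is mutual embeddability. To translate a formula of $\mathcal D'$, let its variables range over objects, read equality as isomorphism, and use these definitions of $\le$ and $A$. ∎

## 6. The ordering without the constant

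The proof did not assume that individual digraphs are definable, so it also gives the following results of [2, 3].

**Corollary** (Kunos). *Every element of $\mathcal D'$ is definable. A relation is definable in $(\mathcal D;\le)$ if and only if it is definable in $\mathcal D'$ and invariant under transposing all coordinates simultaneously. In particular, every set $\{G,G^T\}$ is definable in $(\mathcal D;\le)$, and transposition is the only nontrivial automorphism of $(\mathcal D;\le)$.*

*Proof.* To define $G$, specify its code by listing its size and edges (Lemma 3), and then decode (Lemma 4).

By Lemma 1, the set of loopless three-vertex digraphs not above $K_2$ is definable without $A$. It has seven members: $E_3$, the digraph with one edge, $A$, $A^T$, the directed path, and the transitive and cyclic triangles. Exactly two of them, $A$ and $A^T$, lie strictly below precisely one other member. Thus $\{A,A^T\}$ is definable in $(\mathcal D;\le)$.

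Transposition is an automorphism of $(\mathcal D;\le)$, so it preserves every relation definable there. Conversely, suppose that $\psi(\bar x,A)$ defines a transposition-invariant relation. Then $\psi(\bar x,A^T)$ defines the same relation, and so does $\exists y\in\{A,A^T\}\ \psi(\bar x,y)$.

Finally, every automorphism preserves $\{A,A^T\}$. After composing with transposition if necessary, it fixes $A$. It then fixes every element, since every element is definable in $\mathcal D'$. ∎
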